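# Reflected systems of stochastic heat equations with multiplicative space-time white noise: well-posedness and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of stochastic heat equations on the circle, driven by multiplicative space-time white noise and normally reflected in a set $K\subset\mathbb R^d$. We prove strong existence and pathwise uniqueness for Lipschitz coefficients when the noise is transversal to $\partial K$. The set may be any closed convex set with interior, or a compact non-convex set of Lions–Sznitman–Saisho type. Solutions are global if $K$ is convex or contains no complete geodesic. Transversality cannot be dropped: in a circular cone in $\mathbb R^3$, pathwise uniqueness fails for bounded Lipschitz coefficients.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\xi$ be an $\mathbb R^{d'}$-valued space-time white noise. We consider
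$$\partial_tu=\partial_x^2u+b(t,x,u)+\sigma(t,x,u)\,\xi+\eta,\qquad u(t,x)\in K,\qquad u(0)=u_0,\tag{1.1}$$
where the measure $\eta$ pushes along the inward normals of $K$.

### Previous results

For ordinary SDEs with Lipschitz coefficients, reflection is well posed in convex sets (Tanaka [Ta]) and in a large class of non-convex sets (Lions–Sznitman [LS], Saisho [Sa]). For the heat equation, the best results I know are of three kinds.

* **White noise, $d=1$.** Nualart and Pardoux [NP] treated additive noise. Donati-Martin and Pardoux [DP] proved existence for multiplicative noise. Xu and Zhang [XZ] proved uniqueness; see [ZY] for two walls. Uniqueness rests on the comparison principle, which makes the Skorokhod map Lipschitz in the supremum norm.
* **Finite-dimensional noise, $K$ convex.** Systems were solved by Zhang [Zh], Matoussi–Sabbagh–Zhang [MSZ] and Sabbagh–Zhang [SZ]. These proofs use Itô's formula for a squared norm. For white noise the Itô correction is infinite.
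* **Additive white noise, $K$ smooth and convex.** This case is due to Bounebache [Bo]. Here the noise cancels in the difference of two solutions.

None of these mechanisms applies to systems with multiplicative white noise. To my knowledge, uniqueness was unknown even for a disc, and non-convex sets had not been treated even for additive white noise.

### Setting

A unit vector $n$ is a *normal* at $y\in K$, written $n\in\mathcal N(y)$, if $y$ is a nearest point of $K$ to $y-\varepsilon n$ for some $\varepsilon>0$. We use the conditions of [LS, Sa]:

**(A)** There is $c_0\ge0$ such that $n\cdot(y-y')\le c_0|y-y'|^2$ for all $y,y'\in K$ and $n\in\mathcal N(y)$.

**(B)** There are $\delta_0,c_1>0$ such that each $y_0\in K$ has a unit vector $\ell$ with $\ell\cdot n\ge c_1$ whenever $n\in\mathcal N(y)$ and $|y-y_0|\le\delta_0$.

*Throughout, $K$ is either closed and convex with nonempty interior, or compact and satisfies (A) and (B).* Convex sets satisfy (A) with $c_0=0$. Compact convex bodies and closures of bounded $C^2$ domains satisfy both conditions.

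A *complete geodesic* is a curve $\Gamma\in H^2_{\rm loc}(\mathbb R;K)$ with $|\Gamma'|=1$ such that, almost everywhere, $-\Gamma''$ is zero or a positive multiple of a normal at $\Gamma$. A compact $K$ is *non-trapping* if it has no complete geodesic. Star-shaped sets and $C^2$ Jordan domains in the plane are non-trapping (Remark 2.7).

The coefficients $b,\sigma$ are bounded, predictable (they may be random), and uniformly Lipschitz in $y\in K$. The filtration satisfies the usual conditions. *Transversality* means:

**(T)** $\ |\sigma(t,x,y)^{\top}n|\ge\kappa>0$ for all $t,x$, all $y\in\partial K$ and all $n\in\mathcal N(y)$.

This holds if $\sigma\sigma^\top$ is uniformly positive definite on $\partial K$.

A vector measure $\eta$ is *normal along* $u$ if $\eta=n|\eta|$ with $n(t,x)\in\mathcal N(u(t,x))$ for $|\eta|$-almost every $(t,x)$. Let $\tau$ be a bounded stopping time. A *solution on $[0,\tau]$* is a continuous adapted $K$-valued field $u$ and a finite measure $\eta$, normal along $u$, such that (1.1) holds on $[0,\tau]$ when tested against functions in $C^2(\mathbb T)$. It is *strong* if it is adapted to the filtration generated by $\xi$ and the coefficients.

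### Results

**Theorem 1.** *Assume (T), and let $u_0\in C(\mathbb T;K)$.*

1. *Any two solutions of (1.1) on $[0,\tau]$ coincide almost surely.*
2. *There is a strong solution on $[0,\tau]$ for some stopping time $\tau>0$. If $K$ is convex or non-trapping, there is a strong solution for all times.*
3. *Every solution satisfies $\int_0^\tau\!\int_{\mathbb T}\operatorname{dist}(u,\partial K)^{-\beta}\,dx\,dt<\infty$ almost surely, for every $0<\beta<3$.*

The threshold $3$ matches the scalar case, where the invariant law is a three-dimensional Bessel bridge [Za].

**Theorem 2.** *Let $K=\{y\in\mathbb R^3: y_1,y_3\ge0,\ y_2^2\le2y_1y_3\}$, $d'=1$, and*
$$u_0=0,\qquad b=-e_3,\qquad \sigma(t,y)=\min\big(y_1,e^{-1/t^2}\big)\,e_2 .$$
*Then $u\equiv0$ solves (1.1). There is also a strong solution on $[0,\tau]$, with $\tau>0$ almost surely, such that $u_1>0$ on $(0,\tau]\times\mathbb T$.*

So the theorems of Tanaka, Xu–Zhang and Zhang have no common generalization to all convex sets and all Lipschitz coefficients. I do not treat Dirichlet boundary conditions, and I do not know whether solutions can explode in a trapping set.

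### Idea of the proof

As in [XZ], we bound the difference of two solutions by the difference $\varphi$ of their stochastic convolutions. The obstacle is the term $\int\varphi\cdot d(\eta-\eta')$, whose obvious bound loses a square root. This term only sees $\varphi$ on the contact set. Section 3 shows that solutions are rarely near $\partial K$. Section 4 then discards all wavelets of $\varphi$ away from the contact set. What remains has finite energy and can be integrated by parts.

## 2. The deterministic problem

### Preliminaries

Points are $p=(t,x)$, with parabolic norm $|p|=|t|^{1/2}+|x|$ and balls $B_r(p)$. We lift functions on $\mathbb T$ to $\mathbb R$ and put $Q_r(t,x)=(t-r^2,t]\times(x-r,x+r)$. Fix
$$\alpha=0.495,\qquad\gamma=0.7 .$$
Write $\|f\|_t$ and $[f]_t$ for the supremum norm and the parabolic $\alpha$-Hölder seminorm on $[0,t]\times\mathbb T$.

Let $L=\partial_t-\partial_x^2$, and let $P_t$ be the heat semigroup. The heat kernels on $\mathbb T$ and $\mathbb R$ are $G$ and $g$, both zero for $t\le0$. Put $G_p=G(p-\cdot)$ and $G\nu(p)=\int G_p\,d\nu$. On bounded sets, both kernels satisfy $|\partial_x^i\partial_t^jG(p)|\lesssim|p|^{-1-i-2j}$. Hence, for $a\le\frac12$ and $\Delta_av(t,x)=v(t+a,x)-v(t,x)$,
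$$|\Delta_aG(q)|\lesssim a|q|^{-3}\quad(|q|\ge2\sqrt a),\qquad\int|\Delta_aG|\lesssim a\log(1/a).\tag{2.1}$$

Let $v$ be continuous, with $Lv=\nu$ a measure. Mollifying in $x$ gives $\partial_xv\in L^2_{\rm loc}$ and
$$L|v|^2+2|\partial_xv|^2\le2v\cdot\nu.\tag{2.2}$$
Suppose also that $v(0)=0$ and $G|\nu|(p)<\infty$. Testing with $G_p$ up to time $t-\varepsilon$ and letting $\varepsilon\to0$ gives $v(p)=G\nu(p)$ and
$$|v(p)|^2+2\int G_p|\partial_xv|^2\le2\int G_p\,v\cdot d\nu.\tag{2.3}$$

Next let $\zeta\ge0$ be a cutoff that vanishes near the parabolic boundary of a cylinder $Q$ and equals $1$ on a smaller concentric cylinder. Then
$$\zeta v=g*(\zeta\nu)+\mathcal Rv,\qquad\mathcal Rv=g*\big(v(\partial_t\zeta+\partial_x^2\zeta)-2\partial_x(v\partial_x\zeta)\big).\tag{2.4}$$
For scalar $v$ with $Lv\le\nu$, this holds with "$\le$". We have $|\mathcal Rv|\lesssim\sup_Q|v|$. On any still smaller cylinder, $\mathcal Rv$ and its first derivatives are $O(\|v\|_{L^1(Q)})$.

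A unit vector that satisfies the inequality in (A) for all $y'\in K$, with any constant, is a normal at $y$. This has two consequences.

* The map $\mathcal N$ has closed graph, and $\mathcal N(y)\neq\emptyset$ for $y\in\partial K$.
* Normality passes to limits. Suppose $u_k\to u$ locally uniformly, $\eta_k\rightharpoonup\eta$, $|\eta_k|\rightharpoonup\mu$, and $\eta_k$ is normal along $u_k$. Then $\frac{d\eta}{d\mu}\cdot(u-y')\le c_0|u-y'|^2$ for all $y'\in K$, $\mu$-a.e. So $\eta$ is normal along $u$.

Also, by (A), the nearest-point projection $\pi$ onto $K$ is well defined and Lipschitz within distance $1/(4c_0)$ of $K$.

Let $f$ be continuous with $f(0)=0$. A *solution with driver $f$* is a continuous $K$-valued $u$ and a finite measure $\eta$, normal along $u$, with
$$L(u-f)=\eta,\qquad u(0)=u_0 .$$
For $t<0$ we set $u(t)=u_0$. In Lemmas 2.1–2.5, $K$ is compact.

### A priori estimates

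The first two lemmas are parabolic versions of Tanaka's variation estimate [Ta].

**Lemma 2.1.** *Let $\eta$ be normal along $u$ on $Q_r=Q_r(t_0,x_0)$, with $\operatorname{osc}_{Q_r}u\le\delta_0$. Let $v$ be continuous, with $Lv=\eta$ and $\operatorname{osc}_{Q_r}v\le A$. Then $|\eta|(Q_{3r/4})\lesssim rA$, and $g*(1_{Q_{3r/4}}|\eta|)\lesssim A$ up to time $t_0$. If the hypotheses hold for every $x_0$, then for $p$ at time $t_0$,*
$$\int_{\{t>t_0-r^2/2\}}G_p\,d|\eta|\lesssim A.\tag{2.5}$$

*Proof.* Scale to $r=1$ and subtract a constant so that $|v|\le A$. By (B), $L(\ell\cdot v)\ge c_1|\eta|$. Testing with $\zeta$ gives the first bound, and (2.4) gives the second. For (2.5), use the second bound near $p$, and the first bound with Gaussian decay elsewhere. ∎

**Lemma 2.2.** *Let $a(t)=\|P_\cdot u_0-u_0+f\|_t$. There are $T_0=T_0(u_0,K)>0$ and $a_0=a_0(K)>0$ such that $\|u-u_0\|_t\lesssim a(t)$ whenever $t\le T_0$ and $a(t)\le a_0$.*

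*Proof.* Choose $r_0$ so that $u_0$ oscillates by at most $\delta_0/2$ on intervals of length $2r_0$, and put $T_0=r_0^2/2$. Let $v=u-f-P_\cdot u_0$, extended by zero to $t<0$, and let $Z(t)=\|v\|_t$.

While $Z+a\le\delta_0/4$, (2.5) gives $G|\eta|\lesssim Z$. Condition (A) with $y'=u_0(x)$ gives $v\cdot n\le a+c_0(Z+a)^2$. So (2.3) yields $Z\lesssim a+c_0(Z+a)^2$. Since $Z$ is continuous and $Z(0)=0$, the claim follows for small $a_0$. ∎

**Lemma 2.3.** *There are $\theta\in(0,1)$, $\delta_1\in(0,\delta_0]$ and $C$, depending only on $K$, with the following property. If $(u,\eta)$ solves the problem on $Q_r$ and $\operatorname{osc}_{Q_r}u\le\delta_1$, then*
$$\operatorname{osc}_{Q_{\theta r}}u\le\theta^\gamma\operatorname{osc}_{Q_r}u+C\operatorname{osc}_{Q_r}f .$$

*Proof.* Scale to $r=1$. Let $\omega$ and $F$ be the oscillations of $u$ and $f$ on $Q_1$. Put $A=\omega+F$ and $z=u-f$. Let $e$ be a shift with nonpositive time component and $|e|\le3\theta$. Put $w=z(\cdot+e)-z$, and let $\eta_e$ be the shifted measure.

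Since $1.48<3/2$, we have $\|g(\cdot+e)-g\|_{L^{1.48}}\lesssim|e|$ on bounded sets. Lemma 2.1 and (2.4) therefore give
$$\|w\|_{L^{1.48}(Q_{1/2})}\lesssim|e|A.\tag{2.6}$$
As $|w|\le A$, it follows that $\int_{Q_{1/2}}|w|^2\lesssim\theta^{1.48}A^2$. By (A) and (2.2),
$$L|w|^2+2|\partial_xw|^2\le2\big(c_0|u(\cdot+e)-u|^2+F\big)(|\eta|+|\eta_e|).\tag{2.7}$$
Apply (2.4) to $|w|^2$ and use Lemma 2.1:
$$\sup_{Q_\theta}|w|^2\lesssim\theta^{1.48}A^2+(c_0\omega^2+F)A.$$
Thus $\operatorname{osc}_{Q_\theta}u\le C(\theta^{0.74}+\sqrt{\delta_1})\,\omega+C_\theta F$. Choose $\theta$ small, and then $\delta_1$ small. ∎

Let $\mathcal F(M,\delta)$ be the class of drivers with $|f(p)-f(q)|\le M|p-q|^\alpha+\delta$. Suppose $f\in\mathcal F(M,\delta)$, the equation holds on $Q_R$, and $\operatorname{osc}_{Q_R}u\le\delta_1$. Iterating Lemma 2.3 gives
$$\operatorname{osc}_{Q_r}u\lesssim(r/R)^\gamma+Mr^\alpha+\delta\qquad(r\le R).\tag{2.8}$$
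Call a solution *$R$-regular* if $\operatorname{osc}_{Q_R(p)}u\le\delta_1$ for every $p$ in its domain. Put
$$h_r(t)=r^\alpha+\Big(\frac r{r+\sqrt t}\Big)^\gamma .$$

**Lemma 2.4.** *Fix $u_0,T,M,R$. The following bounds hold uniformly over $R$-regular solutions on intervals $[0,T']\subset[0,T]$, with drivers in $\mathcal F(M,\delta)$ and $\delta$ small.*

1. *$|u(p)-u(q)|\lesssim h_{|p-q|}(t)+\delta$, where $t$ is the time of either point.*
2. *$|u(p)-u(q)|\le\varpi(|p-q|)+C\delta$, for a fixed bounded modulus of continuity $\varpi$.*
3. *$|\eta|(B_r(p))\lesssim r$.*
4. *If $\delta=0$, then $G|\eta|\lesssim1$, and $\sup_{p=(t_0,x_0)}\int_{\{t>t_0-s\}}G_p\,d|\eta|\to0$ as $s\to0$.*

*Proof.* Regularity bounds $u$. For (1), let $t$ be the later time and use (2.8) with $R\wedge\sqrt t$ in place of $R$. The bound is trivial when $|p-q|\gtrsim R\wedge\sqrt t$. For (2), use (1) if $t\ge|p-q|$, and Lemma 2.2 otherwise. For (3) and (4), apply Lemma 2.1 to $v=u-f-P_\cdot u_0$, extended by zero, and use (2). ∎

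**Lemma 2.5 (Liouville property).** *Let $K$ be non-trapping. Let $U:(-\infty,0)\times\mathbb R\to K$ be continuous, with oscillation at most $\delta_1$ on every unit cylinder. If $\eta=LU$ is normal along $U$, then $U$ is constant.*

*Proof.* By (2.8), $\operatorname{osc}_{Q_r}U\lesssim r^\gamma$. Let $w=U(\cdot+e)-U$ and $S=\sup|w|$. By (2.7), (2.4) and Lemma 2.1,
$$S^2\le C_r\sup_p\int_{Q_r(p)}|w|^2+Cr^\gamma S^2 .$$
Fixing $r$ small gives
$$S\lesssim\sup_p\|w\|_{L^1(Q_r(p))}.\tag{2.9}$$
For spatial shifts, (2.6) and (2.9) show that $U_x$ is bounded. Testing (2.7) with a cutoff then shows that $U_{xx}$ is uniformly locally in $L^2$. So $U_t=U_{xx}+\eta$ is a uniformly locally finite measure, and (2.9) for time shifts shows that $U_t$ is bounded.

Hence $\eta\in L^2_{\rm loc}$. At points of differentiability of $U$, (A) forces $\eta\cdot U_t=\eta\cdot U_x=0$. Insert this in the identity $\frac12\partial_t|U_x|^2=\partial_x(U_x\cdot U_t)-U_{xx}\cdot U_t$ to get
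$$L|U_x|^2=-2|U_t|^2 .$$

Let $e_*=\operatorname{ess\,sup}|U_x|^2$ and $v=e_*-|U_x|^2$. Then $v$ is bounded, nonnegative and continuous, since $Lv=2|U_t|^2$ is bounded. Choose $p_k$ with $v(p_k)\to0$. Duhamel's formula at $p_k$ shows that the translates of $v$ and $|U_t|^2$ by $p_k$ tend to zero in $L^1_{\rm loc}(\{t<0\})$.

A subsequence of $U(p_k+\cdot)$ therefore converges locally uniformly to a time-independent $\Gamma\in H^2_{\rm loc}$, with $-\Gamma''$ normal along $\Gamma$. The bound on $U_{xx}$ makes the $x$-derivatives converge in $L^2_{\rm loc}$, so $|\Gamma'|^2=e_*$. Non-trapping forces $e_*=0$. Then $U_x=0$, and so $U_t=0$. ∎

### The Skorokhod map

**Proposition 2.6.** *For every $u_0$ and $M$ there are $T,R>0$ such that each $f\in\mathcal F(M,0)$ has a unique solution $u=\mathcal S(f)$ on $[0,T]$, and this solution is $R$-regular. The map $\mathcal S$ is non-anticipating and continuous in the supremum norm. If $K$ is convex or non-trapping, $T$ can be chosen arbitrarily.*

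*Proof.* **Reduction to compact $K$.** Suppose $K$ is convex and, after a translation, contains the ball of radius $2\varepsilon$ about $0$. Then $y\cdot n\le-2\varepsilon$ for $n\in\mathcal N(y)$. On a time interval starting at $t_1$, of length depending only on $M$ and $\varepsilon$, the function $\hat f=f-P_{\cdot-t_1}f(t_1)$ is bounded by $\varepsilon$. There $(u-\hat f)\cdot\eta\le0$, so $|u-\hat f|^2$ is a subsolution. Thus $\sup|u|$ grows by at most $\varepsilon$ on each such interval.

This a priori bound lets us replace $K$ by its intersection with a large ball, here and in Lemma 2.4. The intersection is non-trapping by Remark 2.7.

**Regularity.** We claim that, for some $R,\delta_*>0$, all solutions on intervals $[0,T']\subset[0,T]$ with drivers in $\mathcal F(M,\delta_*)$ are $R$-regular. For small $T$ this follows from Lemma 2.2, even with $\delta_1/2$ in place of $\delta_1$.

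Now let $K$ be non-trapping and $T$ arbitrary, and suppose the claim fails. Then there are $R_k\to0$, solutions $u_k$ with drivers in $\mathcal F(M,o(1))$, and first times $t_k$ at which $\operatorname{osc}_{Q_{R_k}(t_k,x_k)}u_k=\delta_1$ for some $x_k$. By the small-time case, $t_k$ stays away from $0$.

By (2.8) and Lemma 2.1, a subsequence of $u_k(t_k+R_k^2t,\,x_k+R_kx)$ converges locally uniformly on $(-\infty,0]\times\mathbb R$ to a function satisfying the hypotheses of Lemma 2.5. Its oscillation on $Q_1(0)$ is $\delta_1$, a contradiction.

**Existence.** Extend $\pi$ from a neighbourhood of $K$ to a Lipschitz map on $\mathbb R^d$. Solve the penalized equation
$$L(v-f)=\varepsilon^{-1}(\pi(v)-v),\qquad v(0)=u_0,$$
up to time $T$ or until $\operatorname{dist}(v,K)$ reaches a small constant $d_1$. Let $\delta=2\sup\operatorname{dist}(v,K)$. Then $u^\varepsilon=\pi(v)$ is an exact solution with driver $f+\pi(v)-v\in\mathcal F(M,\delta)$, so Lemma 2.4 applies to it.

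Duhamel's formula for $L+\varepsilon^{-1}$ reads $(v-f)(p)=\int(u^\varepsilon-f)\,d\mu_p$, where $\mu_p$ is a probability measure with $\int|p-q|^2\mu_p(dq)\lesssim\varepsilon$. If $v(p)\notin K$, take the scalar product with the normal in the direction $u^\varepsilon(p)-v(p)$. Condition (A) gives, uniformly as $\varepsilon\to0$,
$$\operatorname{dist}(v(p),K)\le c_0\int|u^\varepsilon(p)-u^\varepsilon(q)|^2\mu_p(dq)+o(1)\le C\delta^2+o(1).$$
For small $d_1$ this forces $\delta\to0$, so $u^\varepsilon$ is defined up to time $T$. By Lemma 2.4(2) and (3), a subsequence converges to a solution.

**Uniqueness and continuity.** For two solutions put $w=u-u'$, $\varphi=f-f'$, $z=w-\varphi$, $\nu=\eta-\eta'$ and $\mu=|\eta|+|\eta'|$. By (A) and (2.3),
$$|z(p)|^2+2\int G_p|\partial_xz|^2\le2c_0\int G_p|w|^2d\mu-2\int G_p\,\varphi\cdot d\nu.\tag{2.10}$$
By Lemma 2.4(4), there is $s_0>0$ such that, for $p$ at time at most $t$,
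$$2c_0\int G_p|w|^2d\mu\le\tfrac18\|w\|_t^2+C\|w\|_{(t-s_0)_+}^2 .\tag{2.11}$$
Induction over intervals of length $s_0$ gives $\|w\|_t^2\lesssim\|\varphi\|_t+\|\varphi\|_t^2$. ∎

**Remark 2.7.** If $K$ is star-shaped about $0$, then $y\cdot n\le0$ for $n\in\mathcal N(y)$. A complete geodesic would satisfy $(|\Gamma|^2)''\ge2$, which is impossible in a compact set.

In general, geodesics are locally minimizing. Indeed, by (A), a perturbation $w$ within $K$ with fixed endpoints changes $\int|\Gamma'|^2$ by at least $\int|w'|^2-2c_0\int|w|^2|\Gamma''|$, which is nonnegative on short intervals. A closed $C^2$ Jordan domain is CAT(0) in its intrinsic metric [Bi], so its local geodesics minimize globally [BH, II.1.4]. It has finite intrinsic diameter, and is therefore non-trapping.

## 3. Repulsion from the boundary

We first record a standard estimate. Let $\mathcal A_s$ be predictable operators from $L^2(\mathbb T)$ to $L^2(\mathbb T;\mathbb R^{d'})$, of norm at most $a_s$, and let $X(p)=\int(\mathcal A_sG_p(s,\cdot))(y)\cdot\xi(ds,dy)$. For all large $k$ and all $t\le T$,
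$$\mathbb E[X]_t^k\le C\int_0^t\mathbb E\,a_s^k\,ds.\tag{3.1}$$
Indeed, the Burkholder and Hölder inequalities give $\mathbb E|X(p)-X(q)|^k\lesssim|p-q|^{k/2-2}\int_0^t\mathbb Ea_s^k\,ds$, and Kolmogorov's criterion applies. The same bound holds for drift convolutions, and for every Hölder exponent below $1/2$. In particular $t\mapsto[X]_t$ is continuous when $a$ is bounded.

Fix $u_0,T,M,R$. An *admissible system* consists of a stopping time $\tau\le T$, predictable fields $B,\Sigma$ obeying the same bounds as $b,\sigma$, and an adapted pair $(u,\eta)$, such that on $[0,\tau]$:

* $(u,\eta)$ is an $R$-regular solution with driver $f=GB+G(\Sigma\xi)$, and $[f]_\tau\le M$;
* $|\Sigma(p)-\sigma(p,u(p))|\le\kappa/4$.

Constants below are uniform over admissible systems. Put $\rho=1\wedge\operatorname{dist}(u,\partial K)$ and
$$V_\beta(t)=\sup_{p\in[0,T]\times\mathbb T}\int_{[0,t\wedge\tau]\times\mathbb T}\frac{\rho(q)^{-\beta}}{|p-q|}\,dq .$$

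**Proposition 3.1.** *Under (T), $\mathbb EV_\beta(T)\le C$ for each $0<\beta<3$.*

*Proof.* Let $N=G(\Sigma\xi)$. On $[0,\tau]$ we have
$$Y:=u-N=P_\cdot u_0+G\nu,\qquad\nu=B\,dq+\eta .$$
We show that $Y$ seldom has large time increments, but that it is likely to have one whenever $u$ is near $\partial K$.

Fix a small $\varepsilon>0$. For a large integer $k$ put
$$h=2^{-k},\qquad J=\{j\in\mathbb N:(1-\varepsilon)k\le j\le k\},\qquad a_j=2^{-4j},\qquad a_*=\max_{j\in J}a_j .$$

**Step 1: large increments of $Y$ are rare.** Let $\mathcal Z$ be the set of $(t,x)$ with $t\le\tau$ such that either $t+a_*>\tau$, or $|\Delta_{a_j}Y(t,x)|>2^{-j}$ for some $j\in J$. We claim that, almost surely,
$$\sup_p\int_{\mathcal Z}|p-q|^{-1}dq\le Ch^{3-4\varepsilon}.\tag{3.2}$$

For $r\ge\sqrt a$ we have $\int_{B_r(p)}|\Delta_aY|\lesssim ra\log(1/a)$. For the initial term this follows from $|\Delta_aP_tu_0|\lesssim1\wedge(a/t)$. For $G\nu$, use (2.1) and the bound $|\nu|(B_s)\lesssim s$ from Lemma 2.4(3). The part of $\nu$ in $B_{4r}(p)$ contributes $O(ra\log(1/a))$. The rest contributes at most
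$$Cr^3a\int_{|q-p|\ge4r}|q-p|^{-3}\,|\nu|(dq)\lesssim ra .$$

By Chebyshev's inequality, the set $\{|\Delta_{a_j}Y|>2^{-j}\}\cap B_r(p)$ has volume $O(rk2^{-3j})$. This also holds for $r<\sqrt{a_j}$, since $|B_r|\lesssim r^3$. The last time layer contributes $O(ra_*)$. Thus $|\mathcal Z\cap B_r(p)|\lesssim rk\,h^{3(1-\varepsilon)}$ for all $r$. Summing over dyadic $r\ge h^2$ gives (3.2), since $B_{h^2}(p)$ contributes only $O(h^4)$.

**Step 2: an average over scales.** Define the $\mathcal F_t$-measurable vectors
$$A_j(t,x)=2^j\big(P_{a_j}N(t)-N(t)\big)(x),\qquad\bar A=\frac1{|J|}\sum_{j\in J}A_j .$$
Each $A_j$ is the integral of a deterministic kernel against $\Sigma\xi$. By Fourier expansion, for $i\le j$ the $L^2$ product of the $i$-th and $j$-th kernels is at most
$$2^{i+j}\sum_{l\ne0}\frac{1-e^{-4\pi^2l^2a_j}}{8\pi^2l^2}\lesssim2^{i+j}\sqrt{a_j}=2^{i-j}.$$
So the kernel of $\bar A$ has squared norm $O(1/|J|)$. Since $\Sigma$ is bounded, the exponential martingale inequality gives $\mathbb P(|\bar A(t,x)|>\Lambda)\lesssim e^{-c\Lambda^2\varepsilon k}$.

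Fix $\Lambda$, independent of $k$, so that this is $O(h^6)$. The function $|q|^{-2}$ is locally integrable, so Cauchy–Schwarz gives
$$\mathbb E\sup_p\int_{\{|\bar A|>\Lambda\}}|p-q|^{-1}dq\lesssim h^3.\tag{3.3}$$

**Step 3: near the boundary, $Y$ must move.** Let $\mathcal E=\{(t,x):t\le\tau,\ \rho\le h,\ |\bar A|\le\Lambda\}$, an adapted set. We claim that, for some $c>0$ and all large $k$,
$$\mathbb P\big((t,x)\in\mathcal Z\mid\mathcal F_t\big)\ge c\,1_{\mathcal E}(t,x).\tag{3.4}$$

On the event $(t,x)\in\mathcal E$, choose $\mathcal F_t$-measurably a point $y\in\partial K$ with $|u(t,x)-y|\le h$, a normal $n\in\mathcal N(y)$, and an index $j\in J$ with $n\cdot A_j\le\Lambda$. Write $a=a_j$ and $p'=(t+a,x)$. Then
$$2^j\,n\cdot\Delta_aN(t,x)=n\cdot A_j+X,\qquad X=2^j\int_{(t,t+a]\times\mathbb T}G_{p'}\,(\Sigma^\top n)\cdot d\xi .$$

Suppose $(t,x)\notin\mathcal Z$. Then $t+a\le\tau$, $|\Delta_aY|\le2^{-j}$ and $|\Delta_aN|\lesssim a^{\alpha/2}$. So $c_0|u(p')-y|^2\le C2^{-4\alpha j}\le2^{-j}$ for large $k$. By (A),
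$$-2^{-j}\le n\cdot(u(p')-y)\le h+2^{-j}+2^{-j}(\Lambda+X).$$
Hence $X\ge-\Lambda-3$.

The total quadratic variation of the martingale defining $X$ is always at most a constant $C_2$. If $t+a\le\tau$, it is also at least a constant $c_2>0$. Indeed, (T), admissibility and Lemma 2.4(2) give $|\Sigma^\top n|\ge\kappa/2$ on $Q_{\sqrt a}(p')$ for large $k$.

By the Dambis–Dubins–Schwarz theorem, $X$ is the value at this quadratic variation of a Brownian motion independent of $\mathcal F_t$, defined on an extension of the probability space. With a fixed probability $c>0$, that Brownian motion stays below $-\Lambda-3$ throughout $[c_2,C_2]$. On this event $(t,x)\in\mathcal Z$, which proves (3.4).

**Step 4: conclusion.** Let $I(p)=\int_{\mathcal E}|p-q|^{-1}dq$. By (3.2) and (3.4), the part of $I(p)$ coming from times after $s$ has conditional expectation at most $Ch^{3-4\varepsilon}$ given $\mathcal F_s$. Expand $I(p)^m$ over ordered times and condition successively, as in Kac's moment formula. This gives
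$$\mathbb EI(p)^m\le m!\,(Ch^{3-4\varepsilon})^m .$$
The function $I$ is Lipschitz with a deterministic constant, because $\int|p-q|^{-1}|p'-q|^{-1}dq\lesssim1$. An $h^3$-net has $O(h^{-9})$ points. Taking $m\ge9/\varepsilon$, we obtain $\mathbb E\sup_pI(p)\lesssim h^{3-5\varepsilon}$. Together with (3.3),
$$\mathbb E\sup_p\int_{\{t\le\tau,\ \rho\le2^{-k}\}}|p-q|^{-1}dq\lesssim2^{-k(3-5\varepsilon)} .$$
Choose $5\varepsilon<3-\beta$, multiply by $2^{k\beta}$, and sum over $k$. ∎

## 4. A Lipschitz estimate

From now on $\beta=2.99$.

**Proposition 4.1.** *Consider two admissible systems with the same $u_0$, $\xi$ and $\tau$. Suppose that $V_\beta(T),V'_\beta(T)\le M_1$ for a constant $M_1$. Let*
$$D_s=1_{\{s\le\tau\}}\sup_x\big(|B-B'|+|\Sigma-\Sigma'|\big)(s,x).$$
*Then, for large $k$ and all $t\le T$,*
$$\mathbb E\|u-u'\|_{t\wedge\tau}^{2k}+\mathbb E[f-f']_{t\wedge\tau}^{2k}\le C\int_0^t\mathbb ED_s^{2k}\,ds .$$

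*Proof.* Put $\bar B=1_{\{s\le\tau\}}(B-B')$, $\bar\Sigma=1_{\{s\le\tau\}}(\Sigma-\Sigma')$ and $\varphi=G\bar B+G(\bar\Sigma\xi)$. Let $\nu$ be $\eta-\eta'$ restricted to $[0,\tau]$, and let $z=G\nu$. Then $u-u'=z+\varphi$ on $[0,\tau]$.

Write $Z_t=\|z\|_{t\wedge\tau}$, which is bounded, and $\Phi_t=[\varphi]_t$. By (3.1), $\Phi_t$ satisfies the required estimate. To bound $Z_t$, we estimate the last term of (2.10).

**Step 1: adapted cutoffs.** Take an orthonormal basis $(\psi_\lambda)$ of $L^2(\mathbb T)$ made of periodized compactly supported $C^2$ wavelets [Da, §9.3]. Apart from finitely many *coarse* elements, $\psi_\lambda$ has a scale $r=2^{-j}$ and is supported in an interval $I_\lambda$ of length $O(r)$. At each scale these intervals have bounded overlap. Moreover $|\psi_\lambda^{(i)}|\lesssim r^{-1/2-i}$ for $i\le2$, and $\psi_\lambda=\Psi_\lambda'$ with $\Psi_\lambda$ supported in $I_\lambda$ and $|\Psi_\lambda|\lesssim r^{1/2}$.

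Let $\varrho=\rho\wedge\rho'$ and fix $x_\lambda\in I_\lambda$. By Lemma 2.4(1), there is $C_1$ such that
$$|\varrho(t,x)-\varrho(s,x_\lambda)|\le C_1h_r(s)\qquad\text{for }x\in I_\lambda,\ \ (t-r^2)_+\le s\le t\le\tau .$$
For $s\ge0$ let $e_\lambda(s)$ be the indicator of $\{\varrho(s\wedge\tau,x_\lambda)\le C_1h_r(s)\}$. For $s<0$ let $e_\lambda(s)=1$. Define
$$\chi_\lambda(t)=r^{-2}\int_{t-r^2}^te_\lambda(s)\,ds,$$
and set $\chi_\lambda=1$ for coarse $\lambda$. These processes are adapted, with $0\le\chi_\lambda\le1$ and $|\dot\chi_\lambda|\le r^{-2}$. For $t\le\tau$ they have two properties.

* **(a)** If $\varrho(t,\cdot)$ vanishes somewhere in $I_\lambda$, then $\chi_\lambda(t)=1$.
* **(b)** If $e_\lambda$ is not identically zero on $[t-r^2,t]$, then $\varrho(t,\cdot)\le C_3h_r(t)$ on $I_\lambda$.

For (b), note that $h_r(s)\lesssim h_r(t)$ when $0\le t-s\le r^2$, and that $h_r(t)\gtrsim1$ when $t\le r^2$.

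Let $\Pi^J_t=\sum\chi_\lambda(t)\langle\cdot,\psi_\lambda\rangle\psi_\lambda$, summed over the coarse elements and the scales $r\ge2^{-J}$. This operator is a self-adjoint contraction on $L^2(\mathbb T)$. The coefficients $c_\lambda(t)=\langle\varphi(t),\psi_\lambda\rangle$ satisfy
$$|c_\lambda(t)|\lesssim r^{1/2+\alpha}\Phi_t,\qquad|\langle\varphi(t),\psi_\lambda''\rangle|\lesssim r^{\alpha-3/2}\Phi_t.\tag{4.1}$$
Hence $|\Pi^J\varphi|\lesssim\Phi_t$. The measure $\nu$ is carried by $\{\varrho=0\}$, so (a) gives
$$|\varphi-\Pi^J\varphi|\lesssim2^{-J\alpha}\Phi_t\qquad|\nu|\text{-a.e.}\tag{4.2}$$

**Step 2: the retained wavelets have finite energy.** On $[0,\tau]\times\mathbb T$ put
$$H=1+\sum_{r=2^{-j}\le1}r^{\alpha-1}\,1_{\{\varrho\le C_3h_r(t)\}} .$$
Only scales $r\gtrsim\min(\varrho^{1/\alpha},\sqrt t\,\varrho^{1/\gamma})$ contribute. Therefore
$$H\lesssim\varrho^{-(1-\alpha)/\alpha}+t^{-(1-\alpha)/2}\varrho^{-(1-\alpha)/\gamma}.$$
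With $m=2.02$, our exponents satisfy
$$\frac{m(1-\alpha)}\alpha<\beta,\qquad m(1-\alpha)\Big(\frac12+\frac1{\gamma\beta}\Big)<1 .$$
By Young's inequality, $H^m\lesssim\varrho^{-\beta}+t^{-b_0}$ for some $b_0<1$. Hence $\sup_p\int|p-q|^{-1}H(q)^m\,dq\le C$.

The conjugate exponent $m'$ is less than $2$, so $|q|^{-1-m'}$ is locally integrable. Hölder's inequality now gives
$$\int G_pH^2+\int|\partial_xG_p|\,H\le C\qquad\text{for all }p.\tag{4.3}$$

**Step 3: integration by parts.** Fix $p=(t_0,x_0)$. For $t<t_0$, the process $y_\lambda(t)=\langle G_p(t)z(t),\psi_\lambda\rangle$ is continuous, adapted and of finite variation. Since $(\partial_t+\partial_x^2)G_p=0$,
$$dy_\lambda=\int_{\mathbb T}G_p\psi_\lambda\,\nu(dt,dx)+\langle\psi_\lambda',\,z\,\partial_xG_p-G_p\,\partial_xz\rangle\,dt .$$
The process $\tilde c_\lambda=\chi_\lambda c_\lambda$ is a continuous semimartingale:
$$d\tilde c_\lambda=\omega_\lambda\,dt+\chi_\lambda\langle\bar B,\psi_\lambda\rangle\,dt+\chi_\lambda\int_{\mathbb T}\psi_\lambda\bar\Sigma\,\xi(dt,dx),\qquad\omega_\lambda=\dot\chi_\lambda c_\lambda+\chi_\lambda\langle\varphi,\psi_\lambda''\rangle .$$
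The product rule for $\tilde c_\lambda\cdot y_\lambda$ has no Itô correction. Apply it, let $t\uparrow t_0$, and sum over the finitely many $\lambda$ in $\Pi^J$. Almost surely,
$$\begin{aligned}\int G_p\,\Pi^J\varphi\cdot d\nu={}&\Pi^J\varphi(p)\cdot z(p)+\sum_\lambda\int\psi_\lambda'\,\tilde c_\lambda\cdot(G_p\partial_xz-z\,\partial_xG_p)\\&-\sum_\lambda\int_0^{t_0}y_\lambda\cdot\omega_\lambda\,dt-\int_0^{t_0}\langle\Pi^J_t(G_pz),\bar B\rangle\,dt-X^J(p),\end{aligned}$$
where $X^J(p)=\int\Pi_t^J(G_pz)\cdot\bar\Sigma\,d\xi$.

Work on the event $\{t_0\le\tau\}$, and write $Z=Z_{t_0}$ and $\Phi=\Phi_{t_0}$. For non-coarse $\lambda$ we have $y_\lambda=-\langle\partial_x(G_pz),\Psi_\lambda\rangle$. By (4.1) and (b), summing over these $\lambda$,
$$\sum_\lambda\big(|\psi_\lambda'|\,|\tilde c_\lambda|+|\Psi_\lambda|\,|\omega_\lambda|\big)\lesssim\Phi H .$$
For coarse $\lambda$ we use $|y_\lambda|\lesssim Z$ and $|\tilde c_\lambda|+|\omega_\lambda|\lesssim\Phi$. By (4.3), the first three terms on the right of the identity are together at most
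$$C\Phi Z+C\Phi\int H\big(G_p|\partial_xz|+|\partial_xG_p|\,Z\big)\le\int G_p|\partial_xz|^2+C\Phi^2+C\Phi Z$$
in absolute value. The fourth is $O(Z\|D\|_{L^2(0,t_0)})$, because $\Pi^J_t$ is a contraction.

**Step 4: closing the estimate.** Insert these bounds, (4.2) and (2.11) in (2.10). The gradient terms are finite and cancel. Taking the supremum over rational $p$ and using continuity, we obtain
$$Z_t^2\lesssim Z_{(t-s_0)_+}^2+\Phi_t^2+\|D\|_{L^2(0,t)}^2+2^{-J\alpha}\Phi_t+\|X^J\|_t .$$
The operator defining $X^J$ has norm at most $Z_sD_s$. So (3.1) gives, for any $\varepsilon>0$ and uniformly in $J$,
$$\mathbb E\|X^J\|_t^k\le C\int_0^t\mathbb E(Z_sD_s)^k\,ds\le\varepsilon\,\mathbb EZ_t^{2k}+C_\varepsilon\int_0^t\mathbb ED_s^{2k}\,ds .$$
Take $k$-th moments, absorb the $\varepsilon$-term, and let $J\to\infty$. This gives
$$\mathbb EZ_t^{2k}\lesssim\mathbb EZ_{(t-s_0)_+}^{2k}+\int_0^t\mathbb ED_s^{2k}\,ds.$$
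Finitely many iterations finish the proof. ∎

## 5. Proof of Theorem 1

The process $V_\beta$ is adapted, nondecreasing and left-continuous. So it is at most $M_1$ at the stopping time $\inf\{t:V_\beta(t)>M_1\}$. By Proposition 3.1, this time precedes $T$ with probability at most $C/M_1$.

**Parts 1 and 3.** A solution of (1.1) solves the deterministic problem with driver $f=Gb(u)+G(\sigma(u)\xi)$. Stop it when $[f]_t$ reaches $M$, or when $\sup_x\operatorname{osc}_{Q_{1/M}(t,x)}u$ reaches $\delta_1$. For large $M$ this gives an admissible system with $R=1/M$. Almost surely, no stopping occurs before $\tau$ once $M$ is large enough. Proposition 3.1 then gives part 3.

Given two solutions, stop them both in this way, and also when $V_\beta$ or $V'_\beta$ exceeds $M_1$. Call the resulting time $\tau'$. Since $D_s\lesssim\|u-u'\|_{s\wedge\tau'}$, Proposition 4.1 and Gronwall's lemma give $u=u'$ on $[0,\tau']$. Let $M_1\to\infty$, and then $M\to\infty$. Finally, the equation determines $\eta$ from $u$.

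**Part 2.** Fix $M$, and take $T,R$ from Proposition 2.6. Define, successively on time intervals of length $1/l$,
$$B_l(t,x)=b\big(t,x,u_l(t-\tfrac1l,x)\big),\qquad\Sigma_l(t,x)=\sigma\big(t,x,u_l(t-\tfrac1l,x)\big),$$
$$f_l=GB_l+G(\Sigma_l\xi),\qquad\tau_l=T\wedge\inf\{t:[f_l]_t\ge M\},\qquad u_l=\mathcal S\big(f_l(\cdot\wedge\tau_l)\big).$$
By Lemma 2.4(2), these systems are admissible for large $l$.

Given $l$ and $l'$, let $\tau'$ be the minimum of $\tau_l$, $\tau_{l'}$ and the first time either $V_\beta$ exceeds $M_1$. Then
$$D_s\lesssim\|u_l-u_{l'}\|_{s\wedge\tau'}+\varpi(l^{-1/2})+\varpi(l'^{-1/2}).$$
Proposition 4.1 and Gronwall's lemma give $[f_l-f_{l'}]_{\tau'}\to0$ in $L^{2k}$ as $l,l'\to\infty$. Moreover $\mathbb P(\tau'<\tau_l\wedge\tau_{l'})\le C/M_1$, uniformly in $l$ and $l'$. So $[f_l-f_{l'}]_{\tau_l\wedge\tau_{l'}}\to0$ in probability.

Pass to a subsequence, relabelled $l=1,2,\dots$, for which
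$$W=\sum_l\,[f_{l+1}-f_l]_{\tau_l\wedge\tau_{l+1}}$$
is almost surely finite and satisfies $\mathbb P(W>M/2)\le1/M$. Put $\tau=\inf_l\tau_l$. On $[0,\tau]$, the drivers $f_l$ converge uniformly to some $f$, and $u_l\to u=\mathcal S(f(\cdot\wedge\tau))$. By (3.1), $f=Gb(u)+G(\sigma(u)\xi)$ on $[0,\tau]$. So $u$ is a strong solution there.

It remains to bound $\tau$ from below. Suppose $t\le T$, $[f_{l_0}]_t<M/2$, and the tail of the series $W$ from $l_0$ is at most $M/2$. Induction on $l$ then gives $\tau_l\ge t$ for all $l\ge l_0$. Almost surely such $l_0$ and $t>0$ exist, and every $\tau_l$ is positive. Hence $\tau>0$.

If $K$ is convex or non-trapping, $T$ is arbitrary and independent of $M$. Taking $l_0=1$ and using (3.1),
$$\mathbb P(\tau<T)\le\frac1M+\mathbb P\big([f_1]_T\ge M/2\big)\le\frac{C_T}M .$$
By part 1, the solutions for different $M$ and $T$ agree where both are defined. They combine into a global strong solution. ∎

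## 6. Proof of Theorem 2

The set $K$ is a self-dual circular cone. So $n\in\mathcal N(y)$ exactly when $n$ is a unit vector in $K$ with $n\cdot y=0$. In particular $u\equiv0$, $\eta=e_3\,dt\,dx$ is a solution.

Put $\varepsilon(t)=e^{-1/t^2}$ and $N=G(\varepsilon\xi)$. By Proposition 2.6, there is an adapted solution $(u,\eta)$ on $[0,1]$ with the *additive* driver $f=Ne_2-te_3$. We will show that, almost surely,
$$\min_xu_1(t,x)>\varepsilon(t)\quad\text{for all sufficiently small }t>0.\tag{6.1}$$
Then $\tau=1\wedge\inf\{t>0:\min_xu_1(t,x)<\varepsilon(t)\}$ is a positive stopping time, and $\sigma(t,u)=\varepsilon(t)e_2$ on $[0,\tau]$. So $u$ is the required second solution.

**Step 1: a deterministic inequality.** The measures $\eta_1,\eta_3$ are nonnegative, $u\cdot\eta=0$, and
$$u_1=G\eta_1,\qquad u_2=N+G\eta_2,\qquad u_3=G\eta_3-t .$$
All integrals in this step are over $[0,t]\times\mathbb T$. Let $m=m(t)=\int d\eta_1$. For small $t$ we have $\int d\eta_3=t+\langle u_3(t),1\rangle\le\frac12$. Since normals satisfy $n_2^2\le2n_1n_3$, Cauchy–Schwarz gives $\int d|\eta_2|\le m^{1/2}$.

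Apply (2.2) to $z=u-Ne_2$, which satisfies $Lz=\eta-e_3$ and $z(0)=0$. Since $z\cdot\eta=-N\eta_2$, integration gives
$$\int u_3\le-\int N\,d\eta_2\le\|N\|_t\,m^{1/2}.$$
Also $\int u_1\le tm\le m/2$. The constraint $u_2^2\le2u_1u_3$ therefore yields $\int|u_2|\le\|N\|_t^{1/2}m^{3/4}$. Using $N=u_2-G\eta_2$ and (2.1), we obtain, for $0<a<t$,
$$\int_0^{t-a}\!\!\int_{\mathbb T}|\Delta_aN|\le2\|N\|_t^{1/2}\,m(t)^{3/4}+Ca\log(1/a)\,m(t)^{1/2}.\tag{6.2}$$

**Step 2: the noise is too rough for $m$ to be small.** Put $t_k=1/k$, $\varepsilon_k=e^{-k^2}$ and $a_k=\varepsilon_k^{3/4}$. By (3.1), $\mathbb E\|N\|_{t_k}\lesssim\varepsilon_k$. By Borel–Cantelli, almost surely $\|N\|_{t_k}\le k^2\varepsilon_k$ for large $k$.

At each point of the strip $[t_{k+1},t_k-a_k]\times\mathbb T$, the increment $\Delta_{a_k}N$ is Gaussian with standard deviation at least $c\,\varepsilon_{k+1}a_k^{1/4}$. So its modulus is below $k^{-2}\varepsilon_{k+1}a_k^{1/4}$ with probability $O(k^{-2})$. By Markov's inequality, the probability that this happens on more than half of the strip is also $O(k^{-2})$.

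The strip has volume of order $k^{-2}$, and $\varepsilon_{k+1}=\varepsilon_k^{1+o(1)}$. By Borel–Cantelli, almost surely the left side of (6.2), with $t=t_k$ and $a=a_k$, is at least
$$\varepsilon_k^{19/16+o(1)}=\varepsilon_k^{76/64+o(1)} .$$
If $m(t_k)\le\varepsilon_k^{15/16}$, the right side is at most $\varepsilon_k^{77/64+o(1)}+\varepsilon_k^{78/64+o(1)}$. For large $k$ this is a contradiction. Thus, almost surely,
$$m(t_k)>\varepsilon_k^{15/16}\quad\text{for all large }k .$$

**Step 3: spreading the mass.** For small $t$, choose $k$ with $0.98t\le t_k\le0.99t$. For $s\le1$ we have $G(s,x)\ge c\,e^{-1/(16s)}$. Since $u_1=G\eta_1$,
$$\min_xu_1(t,x)\ge c\,e^{-7/t}\,m(t_k)\ge c\exp\Big(-\frac7t-\frac{15}{16\,(0.98)^2\,t^2}\Big).$$
Because $15/16<(0.98)^2$, this proves (6.1). ∎

**Remarks.** The example becomes autonomous in $K\times\mathbb R$ if one adds a clock coordinate with drift $1$. If $\sigma$ is multiplied by the predictable factor $1_{\{t\le\tau\}}$, both solutions extend to all times by Proposition 2.6.
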